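\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\smallskip\noindent\emph{Proof.}}{Q.E.D.\bigbreak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ssum}{\sideset{}{^{\pm}}\sum}
\newcommand{\sprod}{\sideset{}{^{\pm}}\prod}

\title{On product expansions of Mahler measures\\ and mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be the mirror map of a pencil of Calabi--Yau hypersurfaces of Fermat
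type in a weighted projective space, and $Q$ the coordinate given by its Mahler
measure. J.~Zhou conjectured in 2010 that the numbers $b_m$ and $c_m$ in
$Q=q\prod(1-(\pm q)^m)^{mb_m}$ and $q=Q\prod(1-(\pm Q)^m)^{mc_m}$ are integers.
We prove this in all dimensions. The only exception is the pencil of plane
cubics, where exactly one sign works in each product. With explicit signs, the
result holds for every balanced integral factorial ratio whose mirror map has
integer coefficients.
\end{abstract}

\section{Introduction}
Let $k_1,\dots,k_n\geq2$ be integers with $\sum 1/k_i=1$. Let $k$ be their least
common multiple and $w_i=k/k_i$. The equation
\begin{equation}\label{pencil}
x_1^{k_1}+\cdots+x_n^{k_n}=\xi\, x_1\cdots x_n
\end{equation}
defines a pencil of Calabi--Yau hypersurfaces in $\PP(w_1,\dots,w_n)$. Put
$z=\xi^{-k}$ and $A(m)=(km)!/\prod_i(w_im)!$. The pencil has two distinguished
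coordinates at $z=0$,
$$
Q=z\exp\sum_{m\geq1}\frac{A(m)}{m}z^m,\qquad q=z\exp(G/F),
$$
where $F=\sum A(m)z^m$ and $F\log z+G$ are the holomorphic and the logarithmic
solution of the Picard--Fuchs equation. The second is the mirror map. For large
$|\xi|$, the number $|Q|^{-1/k}$ is the Mahler measure of
$\xi-(x_1^{k_1}+\cdots+x_{n-1}^{k_{n-1}}+1)/x_1\cdots x_{n-1}$.
There are unique rational numbers $b_m^\pm$, $c_m^\pm$ such that
\begin{equation}\label{products}
Q=q\prod_{m\geq1}\bigl(1-(\pm q)^m\bigr)^{mb^\pm_m},\qquad
q=Q\prod_{m\geq1}\bigl(1-(\pm Q)^m\bigr)^{mc^\pm_m}.
\end{equation}
Zhou conjectured that they are all integers (\cite{Z2} Conjectures 2 and 3).
Since $Q$ and $q$ have integer coefficients (\cite{Z1}, \cite{D1}), the exponents
$mb_m^\pm$ and $mc_m^\pm$ are integers, and the problem is to divide them by $m$.
Some correction is needed, as Zhou's own table for $(k_i)=(3,3,3)$ contains
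half-integers. To our knowledge the conjectures have remained open.

\smallskip

We settle them by two theorems on general factorial ratios.

Theorem A gives the integrality for one sign in each product. Its hypothesis is
Delaygue's inequality for the Landau function of the ratio, and the signs are
explicit. It also exhibits a common divisor of the $b_m$ and $c_m$, which is $k$
for \eqref{pencil}.

Theorem B is about the prime $2$, the only prime at which the sign matters. It
gives conditions under which both signs are allowed.

For the pencils \eqref{pencil} the outcome is as follows.
\begin{cor}[Theorem \ref{zhou}]
The numbers $b_m^\pm$ and $c_m^\pm$ are integers for all $m$ if and only if
$(k_1,\dots,k_n)\neq(3,3,3)$. In every case, each product in \eqref{products} has
a sign for which they are all divisible by $k$. If at least four of the $w_i$ are
odd, this divisibility holds for both signs.
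\end{cor}
Among factorial ratios, the hypothesis of Theorem A cannot be weakened.
\begin{cor}[Corollary \ref{iff}]
A balanced integral factorial ratio admits expansions \eqref{products} with
integers $b_m$, $c_m$, for suitable signs, if and only if its mirror map has
integer coefficients.
\end{cor}

Products of the form \eqref{products} were studied by Stienstra \cite{St},
following Rodriguez Villegas \cite{RV}, for modular families of elliptic curves.
There $d\log Q/d\log q$ is an Eisenstein series and the $b_m$ can be read off.
For elliptic curves the division by $m$ is also explained by $K$-theory: Asakura
(\cite{As} Theorem A) obtained it, at odd primes not dividing the ramification
index, for the dlog of any element of $K_2$ of a Tate curve. When all $w_i=1$,
the $c_m$ are up to normalization the genus zero instanton numbers of the
canonical bundle of $\PP^{n-1}$. Such numbers are the subject of integrality
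theorems in Gromov--Witten theory (\cite{P} for toric threefolds; \cite{KP},
\cite{IP} for closed manifolds). Those theorems concern manifolds, while
$\PP(w_1,\dots,w_n)$ is singular for all other weights. The first conjecture of
\cite{Z2}, that $(q/z)^{1/k}$ is integral, was proved by Delaygue \cite{D2}.

Our proof is $p$-adic and treats all primes, including those of bad reduction.
It descends from Dwork's congruences \cite{Dw} and from their use for mirror maps
in \cite{KR}, \cite{D1}. We work with all shifts of the factorial ratio at once,
so that Frobenius becomes a contraction; this is a power series form of the Dwork
crystals of Beukers and Vlasenko \cite{BV1}. The use of a change of Frobenius to
reach instanton numbers is due to Kontsevich, Schwarz and Vologodsky \cite{KSV},
and was carried out for Yukawa couplings at good primes in \cite{BV2}. The passage
from $c_m$ to $b_m$ is the framing theorem of Schwarz, Vologodsky and Walcher
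\cite{SVW}, of which we include a proof. The main new point is the congruence of
Proposition \ref{second}. We do not treat the analogue in several variables
proposed at the end of \cite{Z2}.

\section{Preliminaries}
For a prime $p$, a congruence modulo an integer $a$ between $p$-adic numbers means
a congruence modulo $a\Z_p$. We write $H_n=1+1/2+\cdots+1/n$, $H_0=0$, and
$\theta=z\,d/dz$.

\subsection{Factorial ratios}\label{ratios}
Let $e_1,\dots,e_r$ and $f_1,\dots,f_s$ be positive integers $(r,s\geq1)$ such that
no $e_i$ equals an $f_j$. We always assume that they are {\it balanced}:
$\sum e_i=\sum f_j$. For a function $g$ we put
$$
\ssum g(d)=\sum_i g(e_i)-\sum_j g(f_j),\qquad
\sprod g(d)=\prod_i g(e_i)\Big/\prod_j g(f_j).
$$
For real $x\geq0$ define
$$
\Delta(x)=\ssum\fl{dx},\qquad A(x)=\sprod\fl{dx}!,\qquad
\dot A(x)=A(x)\ssum dH_{\fl{dx}}.
$$
The {\it Landau function} $\Delta$ has period $1$. Let $M\geq2$ be the largest of
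the $e_i$ and $f_j$, so that $\Delta=0$ on $[0,1/M)$. Delaygue's condition is
\begin{description}
\item[(D)] $\Delta(x)\geq1$ for $1/M\leq x<1$.
\end{description}
For $0\leq\alpha<1$ put
$$
F_\alpha=\sum_{m\geq0}A(m+\alpha)z^m,\qquad
G_\alpha=\sum_{m\geq0}\dot A(m+\alpha)z^m,
$$
and let $F=F_0$, $G=G_0$. Finally put
$$
t=\sum_{m\geq1}\frac{A(m)}{m}z^m,\quad T=\frac GF,\quad Q=ze^t,\quad q=ze^T,
$$
and define $b_m^\pm$, $c_m^\pm$ by \eqref{products}.

\medskip

\noindent\underline{Notation}.
Let $N=\mathrm{lcm}(1,\dots,M)$. Let $\kappa=M$ if every $e_i$ and $f_j$ divides
$M$, and $\kappa=1$ otherwise. Both $2$ and $\kappa$ divide $N$. Put
$\mu_i=\sum^{\pm}d^i$. Since $\mu_1=0$, every $\mu_i$ with $i\geq1$ is even and
$\mu_3$ is divisible by $6$. We put
$$
\ep=(-1)^{\mu_2/2},\qquad \ep^*=(-1)^\kappa\ep .
$$

\begin{lem}\label{div}
Assume {\bf (D)}.
\begin{enumerate}
\item $A(x)$ is an integer, and it is divisible by $N$ if $x\geq1$.
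\item $\dot A(\alpha)\in\kappa\Z$ for $0\leq\alpha<1$.
\item If $\Delta(1/2)\geq2$, then $2N$ divides $A(m)$ for all integers $m\geq1$.
\end{enumerate}
\end{lem}
\begin{pf}
We have $v_p(A(x))=\sum_{i\geq1}\Delta(x/p^i)$. All terms are nonnegative, and
those with $x<p^i\leq Mx$ are positive. For $x\geq1$ there are at least
$\fl{\log_pM}$ such $i$, which gives (1). If $x=m$ is a positive integer and $p=2$,
the term with $i=v_2(m)+1$ equals $\Delta(1/2)$. This gives (3).

For $x=\alpha<1$ the same count shows that $A(\alpha)$ is divisible by every
positive integer $\leq M\alpha$. Now $\dot A(\alpha)$ is a signed sum of terms
$A(\alpha)d/j$ with $1\leq j\leq d\alpha$, and these are integers. If $d$ divides
$M$, then $j'=jM/d$ is an integer $\leq M\alpha$, and $A(\alpha)d/j=M\cdot
A(\alpha)/j'$. This gives (2).
\end{pf}

\subsection{Product expansions}
Let $X$ be a variable and $\Phi$ the substitution $X\mapsto X^p$. We use Dwork's
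lemma: for $S\in X\Q_p[[X]]$, the series $e^S$ lies in $\Z_p[[X]]$ if and only if
$S-p^{-1}\Phi S$ does. The following variant is also standard (cf. \cite{KSV},
\cite{SVW}, and \cite{As} \S3).
\begin{lem}\label{crit}
Let $\sum_{n\geq1}a_nX^n/n=\sum_{m\geq1}m\nu_m\log(1-X^m)$ in $\Q_p[[X]]$, and put
$P=\sum a_nX^n/n^2$. For a positive integer $a$ the following are equivalent.
\begin{enumerate}
\item $\nu_m\in a\Z_p$ for all $m$.
\item $P-p^{-2}\Phi P\in a\Z_p[[X]]$.
\item $a_n\in a\Z_p$ for $p\nmid n$, and $a_{pn}\equiv a_n$ modulo $a(pn)^2$ for all $n$.
\end{enumerate}
\end{lem}
\begin{pf}
We have $P=-\sum_m\nu_m\sum_{i\geq1}X^{mi}/i^2$, and so
$$
P-p^{-2}\Phi P=-\sum_m\nu_m\sum_{p\nmid i}\frac{X^{mi}}{i^2}.
$$
The inner sum lies in $X^m+X^{m+1}\Z_p[[X]]$, so (1) and (2) are equivalent by
induction on $m$. Condition (3) is (2) written out in coefficients.
\end{pf}
\begin{lem}\label{sign}
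If $\prod(1-X^m)^{m\nu_m}=\prod(1-(-X)^m)^{m\hat\nu_m}$, then
$$
\hat\nu_m=-\nu_m\ \ (m\text{ odd}),\qquad
\hat\nu_{2m}=\nu_{2m}+\frac{\nu_m}{2}\ \ (m\text{ odd}),\qquad
\hat\nu_m=\nu_m\ \ (4\mid m).
$$
\end{lem}
\begin{pf}
For odd $m$ we have $1-X^m=(1-(-X)^{2m})/(1-(-X)^m)$.
\end{pf}

\section{Theorem A and the series $P$}
\subsection{Statement of Theorem A}
\medskip\noindent{\bf Theorem A.} {\it
Assume {\bf (D)}. Then $c_m^{\ep}\in\kappa\Z$ and $b_m^{\ep^*}\in\kappa\Z$ for all
$m\geq1$.}
\medskip

The proof occupies \S\ref{frob} and \S\ref{proofA}. Before that we note the
converse. It rests on the theorem of Delaygue \cite{D1} that, when all $A(m)$ are
integers, $q\in\Z[[z]]$ holds if and only if {\bf (D)} holds.
\begin{cor}\label{iff}
Suppose that $A(m)\in\Z$ for all integers $m\geq0$. The following are equivalent.
\begin{enumerate}
\item $q\in\Z[[z]]$.
\item At least one of the sequences $b^+$, $b^-$, $c^+$, $c^-$ is integral.
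\item The sequences $b^{\ep^*}$ and $c^{\ep}$ are integral.
\end{enumerate}
\end{cor}
\begin{pf}
(1) implies (3) by Delaygue's theorem and Theorem A, and (3) implies (2). By
\eqref{Apx} and Lemma \ref{adm} below, which do not use {\bf (D)}, we have
$A(pm)\equiv A(m)$ modulo $pm$. Hence $Q\in z+z^2\Z[[z]]$ by Dwork's lemma. Under
(2) we have $q\in\Z[[Q]]$, and (1) follows.
\end{pf}

\subsection{The series $P$}
Put $X=\ep Q$. Since $\theta t=F-1$, the derivation $D=X\,d/dX$ equals
$F^{-1}\theta$. Define
$$
\Pi=\sum_{m\geq1}\Bigl(\frac{\dot A(m)}{m}-\frac{A(m)}{m^2}\Bigr)z^m,\qquad
P=\Pi-\frac{t^2}{2},\qquad Y=T-t=\log\frac qQ .
$$
Then $\theta P=(G-t)-t(F-1)=FY$, that is,
\begin{equation}\label{DP}
DP=Y=\sum_{m\geq1}mc_m^\ep\log(1-X^m).
\end{equation}
By Lemma \ref{crit}, the assertion on $c_m^\ep$ amounts to
\begin{equation}\label{goal}
P-p^{-2}\Phi P\in\kappa\Z_p[[X]]\quad\text{for every prime }p.
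\end{equation}
The substitution $\Phi$ is hard to express in terms of $z$. We therefore compute
with the Frobenius of the variable $\ep z$, and compare the two afterwards.

\section{Construction of $u_\beta$, $V$ and $K_\beta$}\label{frob}
Fix a prime $p$. Let $\vp$ be the continuous endomorphism of $\Q_p[[z]]$ with
$\vp(\ep z)=(\ep z)^p$. Thus
$$
\vp(z)=\eta z^p,\qquad \eta=1\ \ (p\neq2),\quad \eta=\ep\ \ (p=2),
$$
and $\theta\vp=p\vp\theta$.

\subsection{The units $u_\beta$}
Let $n!_p$ be the product, and $H_n^*$ the sum of the reciprocals, of the positive
integers $\leq n$ which are prime to $p$. Put
$$
u(x)=\sprod\fl{dpx}!_p\in\Z_p^*,\qquad h(x)=\ssum dH^*_{\fl{dpx}}\in\Z_p .
$$
Separating the multiples of $p$ in factorials and harmonic sums gives
\begin{align}
A(px)&=p^{\Delta(x)}u(x)A(x),\label{Apx}\\
\dot A(px)&=p^{\Delta(x)-1}u(x)\dot A(x)+h(x)A(px).\label{dApx}
\end{align}
\begin{defn}
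A function $v:\Z_{\geq0}\to\Z_p$ is {\it admissible} if $v(m+n)\equiv v(m)$ modulo
$pn$ for all $m\geq0$ and $n\geq1$.
\end{defn}
Products of admissible functions are admissible. Examples are $\eta^m$, and
$1/(j+pm)$ for $p\nmid j$.
\begin{lem}\label{adm}
For $0\leq\beta<1$, the functions $u(m+\beta)$ and
$u_\beta(m):=\eta^mu(m+\beta)$ are admissible.
\end{lem}
\begin{pf}
Let $a=v_p(n)$, and let $\omega$ be the product of all units modulo $p^{a+1}$.
An interval of $dpn$ consecutive integers consists of $dn/p^a$ full residue
systems modulo $p^{a+1}$. Hence
$u(x+n)/u(x)\equiv\omega^{\mu_1n/p^a}=1$ modulo $p^{a+1}$.
\end{pf}

\subsection{The function $V$}
For $\beta=0$ we need one more order of precision. This is where the sign $\ep$
enters. Let $\Z_p\langle x\rangle$ be the ring of power series over $\Z_p$ whose
coefficients tend to $0$.
\begin{prop}\label{U}
There is a series $U\in1+p^2x^2\Z_p\langle x\rangle$ such that
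$$
u_0(m)=U(m),\qquad p\,h(m)=U'(m)/U(m)
$$
for all integers $m\geq0$.
\end{prop}
\begin{pf}
Put $S_l=\sum_{i=1}^{p-1}i^{-l}$, and let $B_l(x)$, $B_l=B_l(0)$ be the Bernoulli
polynomials and numbers. Define
$$
\gamma(x)=\sum_{l\geq1}\frac{(-1)^{l-1}p^lS_l}{l}\cdot
\frac{B_{l+1}(x)-B_{l+1}}{l+1}=\sum_{i\geq1}\gamma_ix^i .
$$
As $pB_l\in\Z_p$, the sum converges in $\Z_p\langle x\rangle[1/p]$. It satisfies
\begin{equation}\label{diff}
\gamma(x+1)-\gamma(x)=\sum_{i=1}^{p-1}\log\Bigl(1+\frac{px}{i}\Bigr).
\end{equation}
For $i\geq2$ we have
\begin{equation}\label{gammai}
i(i-1)\gamma_i=\sum_{l\geq i-1}(-1)^{l-1}p^lS_l\binom{l-1}{i-2}B_{l+1-i}
\ \in\ p^{i-1}\Z_p .
\end{equation}
Put $\Lambda(x)=\sum^\pm\gamma(dx)=\sum_{i\geq2}\mu_i\gamma_ix^i$. We claim that
$\mu_i\gamma_i\in p^2\Z_p$. For $i\geq5$ this follows from \eqref{gammai} and
$v_p(i(i-1))\leq i-3$. For $i=4$ use $2\mid\mu_4$, and for $i=3$ use $6\mid\mu_3$.
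For $i=2$ we have $2\mid\mu_2$ and
$$
2\gamma_2\equiv pS_1+\frac{p^2S_2}{2}\equiv0\mod p^2 ,
$$
because $p\mid S_1$ for odd $p$, while the middle expression is $4$ for $p=2$.
This proves the claim, so $U:=\exp\Lambda$ lies in $1+p^2x^2\Z_p\langle x\rangle$.

The powers of $(p-1)!$ in $u(m)$ cancel, and
$$
u(m)=\sprod\ \prod_{a=0}^{dm-1}\ \prod_{i=1}^{p-1}\Bigl(1+\frac{pa}{i}\Bigr).
$$
Hence $\log u_0(m)=\Lambda(m)$ by \eqref{diff}. For odd $p$ we have
$u_0(m)\in1+p\Z_p$. For $p=2$, the congruence $1+2a\equiv(-1)^a$ modulo $4$ and the
identity $\sum^\pm\binom{dm}{2}=m^2\mu_2/2$ give $u(m)\equiv\ep^m$ modulo $4$, so
$u_0(m)\in1+4\Z_2$. The logarithm is injective on these groups, and therefore
$u_0(m)=U(m)$.

Differentiating \eqref{diff} gives $\gamma'(n)-\gamma'(0)=pH^*_{pn}$. Since
$\mu_1=0$, we get $\Lambda'(m)=\sum^\pm d\gamma'(dm)=p\,h(m)$.
\end{pf}
We put
$$
V(x)=\frac{U(x)-1}{px}\in px\,\Z_p\langle x\rangle .
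$$
Then $V$ is admissible, $V(0)=0$, and $V'$ takes values in $p\Z_p$.

\subsection{The series $K_\beta(v)$}
From now on we assume {\bf (D)}. For $0\leq\beta<1$ put
$$
W_\beta=G_\beta-TF_\beta .
$$
If $\Delta(\beta)=0$, then $\beta<1/M$, so that $F_\beta=F$ and $G_\beta=G$. Hence
\begin{equation}\label{Wzero}
\Delta(\beta)=0\ \Longrightarrow\ W_\beta=0 .
\end{equation}
For a function $v$ on $\Z_{\geq0}$, let $v(\theta)$ be the operator
$\sum s_mz^m\mapsto\sum v(m)s_mz^m$. Define
$$
K_\beta(v)=p^{\Delta(\beta)-1}\bigl(v(\theta)G_\beta-T\cdot v(\theta)F_\beta\bigr).
$$
\begin{lem}\label{K}
Let $v$ be admissible. Suppose that the coefficients of $\theta T$ and $W_\beta$
in degrees $\leq m$ lie in $\kappa\Z_p$. Then the coefficient of $z^m$ in
$K_\beta(v)$ lies in $\kappa\Z_p$. If $\Delta(\beta)\geq2$, it lies in $p\kappa\Z_p$.
\end{lem}
\begin{pf}
Write $T=\sum T_iz^i$ and $W_\beta=\sum W_{\beta,i}z^i$. The coefficient is
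$$
p^{\Delta(\beta)-1}\Bigl(v(m)W_{\beta,m}
+\sum_{i=1}^m\frac{v(m)-v(m-i)}{i}\cdot iT_i\cdot A(m-i+\beta)\Bigr).
$$
The sum over $i$ lies in $p\kappa\Z_p$ by admissibility and Lemma \ref{div} (1).
The term $v(m)W_{\beta,m}$ lies in $\kappa\Z_p$, and by \eqref{Wzero} it vanishes
when $\Delta(\beta)=0$.
\end{pf}

\section{Proof of Theorem A}\label{proofA}
Put
$$
E=T-p^{-1}\vp T,\qquad L=t-p^{-1}\vp t .
$$
There are four steps.
\begin{description}
\item[(a1)] Integrality of $E$, $\theta T$ and all $W_\alpha$.
\item[(a2)] A congruence for $\Pi$ with respect to $\vp$.
\item[(a3)] Passage from $\vp$ to $\Phi$, which proves \eqref{goal}.
\item[(a4)] Passage from $c_m$ to $b_m$.
\end{description}

\subsection{Proof of (a1)}
\begin{prop}\label{first}
The series $E$, $\theta T$ and $W_\alpha$ $(0\leq\alpha<1)$ lie in $\kappa\Z_p[[z]]$.
\end{prop}
\begin{pf}
For $0\leq j<p$ put $\beta_j=(j+\alpha)/p$. Apply \eqref{Apx} and \eqref{dApx}
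with $x=m+\beta_j$. Since $\vp(z^m)=\eta^mz^{pm}$, we obtain
\begin{align*}
F_\alpha&=\sum_{j=0}^{p-1}p^{\Delta(\beta_j)}z^j\,
\vp\bigl(u_{\beta_j}(\theta)F_{\beta_j}\bigr),\\
G_\alpha&=\sum_{j=0}^{p-1}p^{\Delta(\beta_j)-1}z^j\,
\vp\bigl(u_{\beta_j}(\theta)G_{\beta_j}\bigr)
+\sum_{n\geq0}h\Bigl(\frac{n+\alpha}{p}\Bigr)A(n+\alpha)z^n .
\end{align*}
Hence the series $R_\alpha:=G_\alpha-p^{-1}\vp(T)F_\alpha$ satisfies
\begin{equation}\label{R}
R_\alpha=\sum_{j=0}^{p-1}z^j\,\vp\bigl(K_{\beta_j}(u_{\beta_j})\bigr)
+\sum_{n\geq0}h\Bigl(\frac{n+\alpha}{p}\Bigr)A(n+\alpha)z^n .
\end{equation}
On the other hand the definitions give
\begin{equation}\label{rel}
E=R_0/F,\qquad W_\alpha=R_\alpha-EF_\alpha,\qquad
\theta T=\theta E+\vp(\theta T).
\end{equation}

We prove by induction on the degree that the coefficients of $E$, $\theta T$,
$R_\alpha$ and $W_\alpha$ lie in $\kappa\Z_p$, for all $\alpha$ simultaneously. The
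constant terms are $0$, $0$, $\dot A(\alpha)$ and $\dot A(\alpha)$, so Lemma
\ref{div} (2) starts the induction. Let $n\geq1$, assume the assertion in degrees
$<n$, and write $n=j+pm$ with $0\leq j<p$. Then $m<n$. By Lemmas \ref{adm} and
\ref{K}, the first sum in \eqref{R} contributes an element of $\kappa\Z_p$ to the
coefficient of $z^n$. So does the second, by Lemma \ref{div} (1). Thus the
assertion holds for $R_\alpha$ in degree $n$. As $F\in1+z\Z[[z]]$ and
$F_\alpha\in\Z[[z]]$, the three identities \eqref{rel} give it in turn for $E$,
$W_\alpha$ and $\theta T$.
\end{pf}
\begin{rem}
By Dwork's lemma, Proposition \ref{first} contains the integrality of
$(q/z)^{1/\kappa}$, which is due to Delaygue \cite{D1}, \cite{D2}.
\end{rem}

\subsection{Proof of (a2)}
\begin{prop}\label{second}
We have $L\in N\Z_p[[z]]$ and
$$
\Pi-p^{-2}\vp\Pi-p^{-1}L\,\vp(T)\in\kappa\Z_p[[z]].
$$
\end{prop}
\begin{pf}
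Define admissible functions
$$
v_0=V,\qquad v_j(m)=\frac{u_{j/p}(m)}{j+pm}\quad(1\leq j<p).
$$
By \eqref{Apx} and Proposition \ref{U} we have $A(pm)=\eta^mU(m)A(m)$. Therefore
\begin{align}
L&=\sum_{p\nmid n}\frac{A(n)}{n}z^n+\vp\Bigl(\sum_{m\geq1}V(m)A(m)z^m\Bigr)\notag\\
&=\sum_{j=0}^{p-1}p^{\Delta(j/p)}z^j\,\vp\bigl(v_j(\theta)F_{j/p}\bigr).\label{L}
\end{align}
The first line and Lemma \ref{div} (1) show that $L\in N\Z_p[[z]]$.

Next we compute $\Pi-p^{-2}\vp\Pi$. For $n=j+pm$ with $1\leq j<p$, formula
\eqref{dApx} shows that its term of degree $n$ is
$$
p^{\Delta(j/p)-1}z^j\,\vp\bigl(v_j(m)\dot A(m+j/p)z^m\bigr)
+\Bigl(\frac{h(n/p)}{n}-\frac1{n^2}\Bigr)A(n)z^n .
$$
For $m\geq1$, formula \eqref{dApx} and Proposition \ref{U} give
$$
\dot A(pm)=p^{-1}\eta^m\bigl(U(m)\dot A(m)+U'(m)A(m)\bigr).
$$
So the term of degree $pm$ is $\vp(z^m)$ times
$$
\frac{U(m)-1}{p^2m}\dot A(m)+\Bigl(\frac{U'(m)}{p^2m}-\frac{U(m)-1}{p^2m^2}\Bigr)A(m)
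=\frac{V(m)}{p}\dot A(m)+\frac{V'(m)}{p}A(m).
$$
Summing, and subtracting $p^{-1}\vp(T)$ times \eqref{L}, we find
\begin{multline*}
\Pi-p^{-2}\vp\Pi-p^{-1}L\,\vp(T)
=\sum_{j=0}^{p-1}z^j\,\vp\bigl(K_{j/p}(v_j)\bigr)\\
+\sum_{p\nmid n}\Bigl(\frac{h(n/p)}{n}-\frac1{n^2}\Bigr)A(n)z^n
+\vp\Bigl(\sum_{m\geq1}\frac{V'(m)}{p}A(m)z^m\Bigr).
\end{multline*}
The first sum lies in $\kappa\Z_p[[z]]$ by Proposition \ref{first} and Lemma
\ref{K}. The other two lie in $N\Z_p[[z]]$ by Lemma \ref{div} (1).
\end{pf}

\subsection{Proof of (a3) : change of Frobenius}
Since $L$ is integral, Dwork's lemma gives $Q\in z+z^2\Z_p[[z]]$. Hence
$\Z_p[[X]]=\Z_p[[z]]$. From $X=\ep ze^t$ we get $X^p=\vp(X)e^{pL}$, and so
$$
\Phi S=\sum_{i\geq0}\frac{(pL)^i}{i!}\,\vp(D^iS)
$$
for all $S\in\Q_p[[X]]$. Indeed this is clear for $S=X^n$, and the sum converges
$z$-adically. Take $S=P$ and use \eqref{DP}. With $t'=p^{-1}\vp t$ we have
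$t=L+t'$, hence $-\frac12(t^2-t'^2)+Lt'=-\frac12L^2$. It follows that
\begin{multline}\label{change}
P-p^{-2}\Phi P=\bigl(\Pi-p^{-2}\vp\Pi-p^{-1}L\,\vp(T)\bigr)-\frac{L^2}{2}\\
-\sum_{i\geq2}\frac{p^{i-2}L^i}{i!}\,\vp(D^{i-1}Y).
\end{multline}
The first term on the right lies in $\kappa\Z_p[[z]]$ by Proposition \ref{second}.
So does $L^2/2$, because $N$ divides $L$ and is even. Further,
$$
DY=\frac{\theta T-(F-1)}{F}\in\kappa\Z_p[[z]]
$$
by Proposition \ref{first} and Lemma \ref{div} (1), and $D$ preserves
$\kappa\Z_p[[z]]$. Finally $p^{i-2}L^i/i!$ is integral for $i\geq2$. For odd $p$
this is because $v_p(i!)\leq i-2$. For $p=2$ we have $v_2(i!)\leq i-1$, and $L$ is
even. Thus \eqref{change} lies in $\kappa\Z_p[[z]]$. This is \eqref{goal}, and we
have shown that $c_m^\ep\in\kappa\Z$.

\subsection{Proof of (a4) : inversion}
\begin{lem}[cf. \cite{SVW}]\label{frame}
Let $y=\prod(1-X^m)^{m\nu_m}$ with $\nu_m\in\Z$. Let $\kappa$ be a positive integer
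and $Z=Xy^\kappa$. Then
$$
y=\prod_{m\geq1}\bigl(1-((-1)^\kappa Z)^m\bigr)^{m\nu_m^*}\quad\text{with }\nu_m^*\in\Z .
$$
\end{lem}
\begin{pf}
Let $\CT$ denote the constant term of a Laurent series in $X$, and $D=X\,d/dX$.
Write $\log y=\sum a_nZ^n/n$. A residue does not depend on the coordinate, so
$a_n=\CT(Z^{-n}D\log y)\in\Z$. Since
\begin{equation}\label{DZ}
DZ^{-n}=-nZ^{-n}(1+\kappa D\log y)
\end{equation}
has no constant term, we also have $\CT(Z^{-n})=-\kappa a_n$. By Lemma \ref{crit}
it remains to prove, for each prime $p$,
\begin{equation}\label{super}
(-1)^{\kappa pn}a_{pn}\equiv(-1)^{\kappa n}a_n\mod (pn)^2 .
\end{equation}

Put $\lambda=\log y-p^{-1}\Phi\log y$. By Lemma \ref{crit} we have $\lambda=D\rho$
with $\rho\in X\Z_p[[X]]$. Taking constant terms in
$Z^{-pn}=\Phi(Z^{-n})e^{-\kappa pn\lambda}$ gives
\begin{equation}\label{Ci}
a_{pn}-a_n=\sum_{i\geq1}\frac{(-\kappa)^{i-1}(pn)^i}{i!}\,C_i,\qquad
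C_i=\CT\bigl(\Phi(Z^{-n})\lambda^i\bigr)\in\Z_p .
\end{equation}
By \eqref{DZ}, $C_1=-p\,\CT(\rho\,\Phi(DZ^{-n}))$ is divisible by $pn$. So the
term $i=1$ is divisible by $(pn)^2$. If $p$ is odd or $\kappa$ is even, the terms
$i\geq2$ are divisible by $(pn)^2$ as well, and the two signs in \eqref{super}
agree. This proves \eqref{super} in these cases.

Let $p=2$ and $\kappa$ be odd. Since $\lambda^2\equiv\Phi\lambda$ modulo $2$,
\begin{equation}\label{C2}
C_{2i}\equiv\CT(Z^{-n}\lambda^i)\mod2 .
\end{equation}
Suppose that $n$ is even. Then $(2n)^{i-2}/i!\in\Z_2$ for $i\geq3$. Moreover
$C_2\equiv-\CT(\rho\,DZ^{-n})\equiv0$ modulo $2$ by \eqref{C2} and \eqref{DZ}.
Hence \eqref{super} holds. Suppose that $n$ is odd. The valuation $v_2(2^i/i!)$ is
$1$ if $i$ is a power of $2$, and at least $2$ otherwise. So \eqref{Ci} and
\eqref{C2} give
$$
a_{2n}-a_n\equiv2\,\CT\Bigl(Z^{-n}\sum_{l\geq0}\lambda^{2^l}\Bigr)\mod4 .
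$$
Now $D\log y=\sum_{l\geq0}\Phi^l(D\lambda)$ and
$D\lambda=D^2\rho\equiv D\rho=\lambda$ modulo $2$. Hence
$\sum_l\lambda^{2^l}\equiv D\log y$ modulo $2$, and $a_{2n}-a_n\equiv2a_n$ modulo
$4$. This says $a_{2n}\equiv-a_n$ modulo $4$, which is \eqref{super}.
\end{pf}
Apply Lemma \ref{frame} with $X=\ep Q$ and $\nu_m=c_m^\ep/\kappa$. Then
$y^\kappa=q/Q$ and $(-1)^\kappa Z=\ep^*q$. Therefore
$b_m^{\ep^*}=-\kappa\nu_m^*\in\kappa\Z$, and Theorem A is proved.

\section{Theorem B and the choice of signs}
\medskip\noindent{\bf Theorem B.} {\it
Assume {\bf (D)}.
\begin{enumerate}
\item If $\kappa$ is even, then $b_m^\pm$ and $c_m^\pm$ lie in $(\kappa/2)\Z$ for all $m$.
\item If $\Delta(1/2)\geq2$, then $b_m^\pm$ and $c_m^\pm$ lie in $\kappa\Z$ for all $m$.
\end{enumerate}}

\begin{pf}
Part (1) follows from Theorem A and Lemma \ref{sign}. For (2), the same two results
reduce us to showing that $c_m^\ep$ and $b_m^{\ep^*}$ lie in $2\kappa\Z_2$ for odd
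$m$. Take $p=2$ and $\alpha=0$ in \eqref{R}. As $h(0)=0$, it reads
$$
FE=\vp\bigl(K_0(u_0)\bigr)+z\,\vp\bigl(K_{1/2}(u_{1/2})\bigr)
+\sum_{n\geq1}h(n/2)A(n)z^n .
$$
The last two terms lie in $2\kappa\Z_2[[z]]$, by Lemma \ref{K} and Lemma \ref{div}
(3). Since $F\equiv1$ modulo $2$ and $E\in\kappa\Z_2[[z]]$, we have
$FE\equiv E$ modulo $2\kappa$. So $E$ is congruent modulo $2\kappa$ to
$\vp(K_0(u_0))$, which is a series in $z^2$ with coefficients in $\kappa\Z_2$.
Hence $\theta E$ lies in $2\kappa\Z_2[[z]]$, and by \eqref{rel} so does $\theta T$.
By Lemma \ref{div} (3) the same is true of $\theta Y=\theta T-(F-1)$.

Logarithmic differentiation of \eqref{products} gives
$$
-\frac{\theta Y}{F}=\sum_{m\geq1}m^2c_m^\ep\frac{(\ep Q)^m}{1-(\ep Q)^m},\qquad
\frac{\theta Y}{1+\theta T}=\sum_{m\geq1}m^2b_m^{\ep^*}\frac{(\ep^*q)^m}{1-(\ep^*q)^m}.
$$
Both left sides lie in $2\kappa\Z_2[[z]]$, and $Q,q\in z+z^2\Z_2[[z]]$. By induction
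on $m$, the numbers $m^2c_m^\ep$ and $m^2b_m^{\ep^*}$ lie in $2\kappa\Z_2$.
\end{pf}

\section{Example : hypersurfaces of Fermat type}
\subsection{Zhou's conjectures}
We return to \eqref{pencil}. It corresponds to $(e_i)=(k)$ and
$(f_j)=(w_1,\dots,w_n)$, and the series $Q$, $q$ of \S\ref{ratios} are those of
\cite{Z2}. The numbers $b_m^+,b_m^-,c_m^+,c_m^-$ are called
$b_m,\hat b_m,c_m,\hat c_m$ there.
\begin{thm}\label{zhou}
Put $\ep=(-1)^{(k^2-\sum w_i^2)/2}$ and $\ep^*=(-1)^k\ep$.
\begin{enumerate}
\item All $c_m^\ep$ and $b_m^{\ep^*}$ are divisible by $k$.
\item If at least four of the $w_i$ are odd, then all $b_m^\pm$ and $c_m^\pm$ are
divisible by $k$.
\item If $(k_1,\dots,k_n)\neq(3,3,3)$, then all $b_m^\pm$ and $c_m^\pm$ are integers.
\item If $(k_1,\dots,k_n)=(3,3,3)$, then $b_m^+,c_m^-\in3\Z$ for all $m$, while
$b_2^-$ and $c_2^+$ are not integers.
\end{enumerate}
\end{thm}
\begin{pf}
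Here $M=\kappa=k$. On $[j/k,(j+1)/k)$ the function $\Delta$ is the constant
$$
j-\sum_i\fl{j/k_i}=\sum_i\bigl(j/k_i-\fl{j/k_i}\bigr).
$$
For $0<j<k$ some $k_i$ does not divide $j$, so this integer is positive. Thus
{\bf (D)} holds, and (1) is Theorem A.

If $o$ is the number of odd $w_i$, then $\Delta(1/2)=\fl{o/2}$. So (2) follows from
Theorem B (2).

For even $k$, (3) follows from Theorem B (1). If $k$ is odd, all $k_i$ and $w_i$
are odd, and $n$ is odd because $\sum w_i=k$. Then either $n\geq5$ and (2) applies,
or $(k_i)=(3,3,3)$.

In the last case $\ep=-1$ and $\ep^*=1$. From $A(1)=6$ and $\dot A(1)=15$ we get
$b_1^+=c_1^-=9$. Lemma \ref{sign} gives $b_2^-=b_2^++9/2$ and $c_2^+=c_2^-+9/2$.
\end{pf}
For the Fermat pencil of degree $n\geq4$, part (2) says that $b_m^\pm$ and $c_m^\pm$
are divisible by $n$. This was observed for $n=5$ in \cite{Z2} \S3.4. A
divisibility by $n$ is conjectured in loc.\,cit.\ \S3.5; it is printed there with
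quotients by $m$, which by \S3.4 need not be integers. For the quintic the first
values are
\begin{center}
\begin{tabular}{c|cccc}
$m$&$b_m^+$&$b_m^-$&$c_m^+$&$c_m^-$\\
\hline
$1$&$650$&$-650$&$-650$&$650$\\
$2$&$80150$&$80475$&$-291400$&$-291725$
\end{tabular}
\end{center}
Part (2) fails without a hypothesis on the weights. For $(k_i)=(2,4,4)$, the table
in \cite{Z2} \S3.2 has $c_2^-=-272$ and $c_2^+=-258$, and only the first is
divisible by $4$.

\subsection{Hypergeometric families with maximal unipotent monodromy}
\begin{cor}
Suppose that a balanced factorial ratio has the form
$$
A(m)=C^m\frac{(a_1)_m\cdots(a_l)_m}{m!^{\,l}},\qquad 0<a_j<1,\quad l\geq3 .
$$
Then all $b_m^\pm$ and $c_m^\pm$ lie in $\kappa\Z$. This applies in particular to
the fourteen hypergeometric families of Calabi--Yau threefolds.
\end{cor}
\begin{pf}
We have $(dm)!=d^{dm}\prod_{i=1}^d(i/d)_m$. So the $a_j$ are the fractions $i/d<1$
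which remain after cancellation, and $\Delta(x)=\#\{j:a_j\leq x\}$ for $0\leq x<1$.
The fraction $1/M$ is not cancelled, so {\bf (D)} holds. The multiset of the $a_j$
is stable under $a\mapsto1-a$, hence $\Delta(1/2)\geq l/2>1$. Now apply Theorem B (2).
\end{pf}

\end{document}
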